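# A short proof of moderate deviations for random complex zeroes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tsirelson's moderate deviation theorem for smooth linear statistics of the zeroes of the Gaussian entire function. The proof also removes the logarithmic restriction in that theorem, and so covers the whole moderate deviation range. By a second short argument we prove Tsirelson's general theorems for splittable random fields on the line and the plane.

## 1. Results

Let
$$\psi(z)=\sum_{n\ge0}\eta_n\frac{z^n}{\sqrt{n!}},$$
where the $\eta_n$ are independent standard complex Gaussian variables. For a compactly supported $C^2$ function $h:\mathbb C\to\mathbb R$, put
$$Z_r=\sum_{\psi(z)=0}h(z/r)-\frac{r^2}{\pi}\int h .$$
All spatial integrals are with respect to Lebesgue measure.

**Theorem 1.** With $\sigma^2=\zeta(3)/(16\pi)$,
$$\lim_{r\to\infty,\ \lambda\to0}\ \frac1{r^2\lambda^2}\log\mathbb E\exp(\lambda r^2Z_r)=\frac{\sigma^2}{2}\int|\Delta h|^2 .$$
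No relation between $r$ and $\lambda\neq0$ is required.

Taking $\lambda=t/r$ shows that $rZ_r$ converges in law to $N(0,\sigma^2\|\Delta h\|_2^2)$. Taking $\lambda=tc/r$ and applying the Gärtner–Ellis theorem gives, for $h\not\equiv0$,
$$\frac1{c^2}\log\mathbb P\big(rZ_r\ge c\,\sigma\|\Delta h\|_2\big)\longrightarrow-\frac12\qquad(c\to\infty,\ c/r\to0).$$

**Previous work.** Asymptotic normality is due to Sodin and Tsirelson [ST], and the value of $\sigma$ is known (see [NS]). Tsirelson [T1, Theorem 5] proved Theorem 1 under the additional condition $\lambda\log^2r\to0$, which gives moderate deviations for $c=o(r/\log^2r)$. He showed that a multiple of the centred field $\log|\psi|$ is *splittable*, and applied the case $d=2$ of the following theorem [T1, Theorems 2 and 5.2]. The definitions are in Section 4.

**Theorem 2 (Tsirelson).** Let $X$ be a stationary splittable field on $\mathbb R^d$, $d\in\{1,2\}$. There is $\sigma_X\in[0,\infty)$ such that, for every continuous compactly supported $f:\mathbb R^d\to\mathbb R$,
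$$\lim_{r\to\infty,\ \lambda\log^dr\to0}\ \frac1{r^d\lambda^2}\log\mathbb E\exp\Big(\lambda\int f(t/r)X_t\,dt\Big)=\frac{\sigma_X^2}2\|f\|_2^2 .$$

Nazarov and Sodin [NS, §1.4.4] describe the proof in [T1] as "quite intricate". Tsirelson later gave detailed proofs, in a more general framework, in a five-part series [T2]. The condition $\lambda\log^2r\to0$ remains there. I know of no other proofs.

**What is new.**

* Theorem 1 is proved directly, and without the logarithmic restriction (Sections 2–3). We truncate a white-noise kernel once and apply the Gaussian Hölder inequality once. No splittability or induction on scales is needed. The singularity of the logarithm is handled by $\mathbb E|\eta_0|^{-1}<\infty$ alone.
* Theorem 2 is no longer needed for the zeroes, but we give it a short proof too (Section 4). Summing a geometric series replaces the upper and lower chains of inequalities of [T1].
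* For $d=2$, the proof in [T1] uses an invariance property that its definition of splittability omits. We include that property in the definition, and show that Theorem 2 is false without it.

Only textbook facts are used without proof.

## 2. Two lemmas

Write $\Lambda(Y)=\log\mathbb Ee^Y$. By Hölder's inequality, $\Lambda$ is convex. For $|t|\le1$, the exponential series gives $e^{ty}-1-ty\le t^2(e^{|y|}-1)$. Hence
$$\Lambda(tY)\le t^2\big(\mathbb Ee^{|Y|}-1\big)\qquad\text{if }\mathbb EY=0,\ |t|\le1. \tag{1}$$

The first lemma says that it is enough to approximate by independent sums.

**Lemma 3.** Let $S_r$ be random variables and let $\beta(r)\ge1$. Suppose that for every $\varepsilon\in(0,\frac12]$ there is $K$ such that, for all large $r$, $S_r$ has the law of $T+R$, where

* (a) $T$ has the law of a sum of at most $Kr^d$ independent centred variables $T_j$ with $\mathbb Ee^{|T_j|/K}\le K$;
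* (b) $R$ is centred, and $\Lambda(tR)\le\varepsilon^2r^dt^2$ for $|t|\le1/(K\beta(r))$.

Then
$$\Lambda(\lambda S_r)=\tfrac12\lambda^2\,\mathbb ES_r^2+o(\lambda^2r^d)\qquad(r\to\infty,\ \lambda\beta(r)\to0).$$

*Proof.* Letting $t\to0$ in (b) gives $\mathbb ER^2\le2\varepsilon^2r^d$. The decomposition with $\varepsilon=\frac12$ shows that $\mathbb ES_r^2=O(r^d)$. Therefore, for each $\varepsilon$ and all large $r$,
$$|\mathbb ET^2-\mathbb ES_r^2|\le C\varepsilon r^d,$$
with $C$ independent of $\varepsilon$.

Fix $\varepsilon$. By (a), $\mathbb Ee^{tT_j}=1+\frac12t^2\mathbb ET_j^2+O_K(|t|^3)$ as $t\to0$, uniformly in $j$ and $r$. Thus
$$\Lambda(tT)=\tfrac12t^2\,\mathbb ET^2+O_K(|t|^3r^d).$$
With $q=1-\varepsilon$, convexity gives
$$\Lambda(\lambda S_r)\le q\Lambda(\lambda T/q)+\varepsilon\Lambda(\lambda R/\varepsilon),\qquad
\Lambda(q\lambda T)\le q\Lambda(\lambda S_r)+\varepsilon\Lambda(-q\lambda R/\varepsilon).$$
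Once $|\lambda|\beta(r)\le\varepsilon/K$, each term containing $R$ is at most $\varepsilon\lambda^2r^d$. Hence
$$q\,\frac{\mathbb ET^2}{2r^d}-\frac\varepsilon q-o(1)\ \le\ \frac{\Lambda(\lambda S_r)}{\lambda^2r^d}\ \le\ \frac1q\,\frac{\mathbb ET^2}{2r^d}+\varepsilon+o(1).$$
Both sides equal $\mathbb ES_r^2/(2r^d)+O(\varepsilon)+o(1)$, and $\varepsilon$ is arbitrary. ∎

The second lemma is the Gaussian Hölder inequality [CDP, Theorem 1(i)], a form of the Brascamp–Lieb inequality. Klein, Landau and Shucker [KLS] used such inequalities to decouple stationary Gaussian processes. We include a proof, following Neveu's martingale proof of hypercontractivity [N].

**Lemma 4.** Let $(G_1,\dots,G_n)$ be a centred Gaussian vector with covariance matrix $\Sigma\le pI$, in which each block $G_j$ is standard Gaussian in $\mathbb R^k$. For measurable $\varphi_j:\mathbb R^k\to\mathbb R$,
$$\Lambda\Big(\sum_j\varphi_j(G_j)\Big)\le\frac1p\sum_j\Lambda\big(p\,\varphi_j(G_j)\big).$$

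*Proof.* By truncation we may assume that the $\varphi_j$ are bounded: use Fatou's lemma on the left and dominated convergence on the right.

Realize $G_j=B_j(1)$, where $B=(B_1,\dots,B_n)$ is a Brownian motion with covariance $\Sigma$ per unit time. Each $B_j$ is a standard Brownian motion. In its own filtration, the positive martingale $M_j$ with terminal value $e^{p\varphi_j(G_j)}$ has a representation $dM_j=M_j\,\alpha_j\cdot dB_j$. Itô's formula for $\log M_j$ gives
$$p\,\varphi_j(G_j)-\Lambda\big(p\,\varphi_j(G_j)\big)=\int_0^1\alpha_j\cdot dB_j-\frac12\int_0^1|\alpha_j|^2\,ds .$$
Put $\alpha=(\alpha_1,\dots,\alpha_n)$ and $N=p^{-1}\int\alpha\cdot dB$. Since $\Sigma\le pI$, we have $\langle N\rangle_1\le p^{-1}\int_0^1|\alpha|^2ds$. Summing over $j$ and dividing by $p$,
$$\sum_j\varphi_j(G_j)-\frac1p\sum_j\Lambda\big(p\,\varphi_j(G_j)\big)\le N_1-\tfrac12\langle N\rangle_1 .$$
The exponential of the right side has mean at most $1$. ∎

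## 3. Proof of Theorem 1

Each $\xi_z=e^{-|z|^2/2}\psi(z)$ is a standard complex Gaussian. Put $X_z=\log|\xi_z|-\mathbb E\log|\eta_0|$. Since
$$\mathbb E|\eta_0|=\sqrt\pi/2,\qquad\mathbb E|\eta_0|^{-1}=\sqrt\pi, \tag{2}$$
$\mathbb Ee^{|X_z|}$ is a finite constant.

The counting measure of the zeroes is $\frac1{2\pi}\Delta\log|\psi|=\frac1\pi+\frac1{2\pi}\Delta X$. Therefore
$$r^2Z_r=S_r:=\int g(z)X_z\,dz,\qquad g(z)=f(z/r),\qquad f=\frac{\Delta h}{2\pi}.$$
Multiplying $h$ by a constant, we may assume $|f|\le1$. We check the hypotheses of Lemma 3 with $d=2$ and $\beta\equiv1$, and then compute the variance. Constants $C$ depend only on $f$.

### Step 1. Truncating the kernel

As in [T1, §6], we represent $\xi$ by a complex white noise $W$ on $\mathbb C$. The functions $e_n(w)=\bar w^ne^{-|w|^2/2}/\sqrt{\pi n!}$ are orthonormal, so we may take $\eta_n=W(e_n)$. Then
$$\xi_z=W(\kappa_z),\qquad\kappa_z(w)=\pi^{-1/2}e^{z\bar w-|z|^2/2-|w|^2/2},\qquad|\kappa_z(w)|^2=\pi^{-1}e^{-|w-z|^2}.$$

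Fix an integer $m\ge2$ and put $\delta=e^{-m^2/2}$. Let $u_z$ and $v_z$ be the restrictions of $\kappa_z$ to the disc $\{|w-z|<m\}$ and to its complement, each normalized in $L^2$. Then $U_z=W(u_z)$ and $V_z=W(v_z)$ are independent standard complex Gaussians, and
$$\xi_z=\sqrt{1-\delta^2}\,U_z+\delta V_z .$$
The field $U$ is continuous in $L^2$, so we may take it jointly measurable. Put $X'_z=\log|U_z|-\mathbb E\log|\eta_0|$.

We have $\exp\big((X_z-X_z')^+\big)\le1+\delta|V_z|/|U_z|$, and by (2) the right side has mean $1+\pi\delta/2$. The pair $(\xi_z,U_z)$ is exchangeable, because it has equal variances and real covariance. So the negative part of $X_z-X_z'$ satisfies the same bound in mean, and
$$\mathbb Ee^{|X_z-X'_z|}-1\le\pi\delta. \tag{3}$$

### Step 2. A covariance bound

The formula for $|\kappa_z|$ gives
$$|u_z(w)|+|v_z(w)|\le H(w-z),\qquad H(w)=\min\big(1,e^{(m^2-|w|^2)/2}\big).$$
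Let $A=\sup_w\sum_{j\in\mathbb Z^2}H(w+j)$. Then $\int H\le A$. Also $A\le Cm^2$, since $H\le1$ everywhere and $H(w)\le e^{-|w|^2/4}$ for $|w|\ge2m$.

Let $\Gamma$ be a finite subset of a translate of $\mathbb Z^2$. Given $a_z,b_z\in\mathbb C$, put $c_z=(|a_z|^2+|b_z|^2)^{1/2}$. By Cauchy–Schwarz,
$$\mathbb E\Big|\sum_{z\in\Gamma}(a_zU_z+b_zV_z)\Big|^2\le\int\Big(\sum_{z\in\Gamma}c_zH(w-z)\Big)^2dw\le A\sum_{z\in\Gamma}c_z^2\int H\le A^2\sum_{z\in\Gamma}c_z^2 .$$
So Lemma 4 applies to the vectors $G_z=\sqrt2\,(U_z,V_z)\in\mathbb R^4$, $z\in\Gamma$, with
$$p=A^2\le Cm^4 .$$

### Step 3. Independent blocks

We use Bernstein's classical blocks and corridors. Tile the plane by half-open squares $Q$ of side $L=m^6$. The *core* $Q'$ of $Q$ is the concentric half-open square of side $L-2m$. Keep only the squares that meet the support of $g$. For $r\ge L$, their total area is at most $Cr^2$. Put
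$$T_Q=\int_{Q'}g(z)X'_z\,dz,\qquad T=\sum_QT_Q,\qquad R=S_r-T .$$

Each $T_Q$ depends only on the white noise in $Q$, so these centred variables are independent. Jensen's inequality gives $\mathbb Ee^{|T_Q|/L^2}\le\mathbb Ee^{|X_0|}$. This proves (a).

For (b), write $R=\int g(z)Y_z\,dz$, where $Y_z=X_z-X'_z$ in the cores and $Y_z=X_z$ elsewhere. In both cases, $Y_z$ is a centred function of $G_z$.

For $x\in[0,1)^2$, let $\Gamma_x$ be the set of points of $x+\mathbb Z^2$ in our squares, and put $R_x=\sum_{z\in\Gamma_x}g(z)Y_z$. The set $\Gamma_x$ has at most $Cr^2$ points, and a fraction at most $4m/L=4m^{-5}$ of them lie outside the cores. For $|t|\le1/p$, Lemma 4, (1) and (3) give
$$\Lambda(tR_x)\le p\,t^2\sum_{z\in\Gamma_x}\big(\mathbb Ee^{|Y_z|}-1\big)\le Cm^4\big(e^{-m^2/2}+m^{-5}\big)r^2t^2\le\frac Cm\,r^2t^2 .$$
Since $R=\int_{[0,1)^2}R_x\,dx$, Jensen's inequality gives the same bound for $\Lambda(tR)$. Choosing $m\ge C/\varepsilon^2$ proves (b).

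By Lemma 3,
$$\Lambda(\lambda S_r)=\tfrac12\lambda^2\,\mathbb ES_r^2+o(\lambda^2r^2)\qquad(r\to\infty,\ \lambda\to0). \tag{4}$$

### Step 4. The variance

This computation is standard. Put $\rho=|\mathbb E\xi_z\bar\xi_w|^2=e^{-|z-w|^2}$. For $s,t>0$, a Gaussian integral gives
$$\mathbb E\,e^{-s|\xi_z|^2-t|\xi_w|^2}=\frac1{(1+s)(1+t)-\rho st}=\sum_{n\ge0}\frac{(\rho st)^n}{(1+s)^{n+1}(1+t)^{n+1}} .$$
The term $n=0$ is the product of the two means. Now use $\log x=\int_0^\infty(e^{-s}-e^{-sx})\,ds/s$. The integrand has constant sign in $s$, which justifies Fubini's theorem, and we get
$$\mathbb EX_zX_w=\frac14\sum_{n\ge1}\rho^n\Big(\int_0^\infty\frac{s^{n-1}\,ds}{(1+s)^{n+1}}\Big)^2=\frac14\sum_{n\ge1}\frac{e^{-n|z-w|^2}}{n^2}=:\gamma(z-w).$$
Here $\int\gamma=\pi\zeta(3)/4$. By dominated convergence,
$$\frac{\mathbb ES_r^2}{r^2}=\iint\gamma(w)f(z)f(z+w/r)\,dz\,dw\longrightarrow\frac{\pi\zeta(3)}4\|f\|_2^2=\frac{\zeta(3)}{16\pi}\|\Delta h\|_2^2 .$$
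Together with (4), this proves Theorem 1. ∎

## 4. Splittable fields

This section uses only (1) and Lemma 3. All fields are jointly measurable.

### Definitions

A *split* is a triple $(X^-,X^0,X^+)$ of identically distributed fields on one probability space, with $X^-$ and $X^+$ independent. It is a split *of $X$* if their common law is that of $X$.

A process $X$ on $\mathbb R$, not necessarily stationary, is *$M$-splittable* if for every $s$ we have $\mathbb EX_s=0$ and $\mathbb Ee^{|X_s|}\le M$, and there is a split of $X$ with
$$\mathbb E\exp\int\big|X_t^0-X_t^{\operatorname{sgn}(t-s)}\big|\,dt\le M .$$
For a stationary process it suffices to check $s=0$.

A stationary field $X$ on $\mathbb R^2$ is *$M$-splittable* if $\mathbb EX_0=0$, $\mathbb Ee^{|X_0|}\le M$, and there is an array $(X^{i,j})_{i,j\in\{-,0,+\}}$ of copies of $X$ with properties (S1)–(S3) below. At the point $(x,y)$, write
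$$D^j=X^{0,j}-X^{\operatorname{sgn}x,\,j},\qquad\widetilde D^i=X^{i,0}-X^{i,\,\operatorname{sgn}y}.$$

* **(S1)** The three rows form a split (of $\mathbb R^3$-valued fields), and so do the three columns.
* **(S2)** The exponential of each of the following integrals has mean at most $M$:
$$\int|D^0(x,0)|\,dx,\qquad\int|\widetilde D^0(0,y)|\,dy,\qquad\iint|D^0-D^{\operatorname{sgn}y}|\,dx\,dy .$$
* **(S3)** The law of $D^0$ is invariant under shifts in $y$, and the law of $\widetilde D^0$ is invariant under shifts in $x$.

The definition is symmetric in the coordinates, because $D^0-D^{\operatorname{sgn}y}=\widetilde D^0-\widetilde D^{\operatorname{sgn}x}$. *Splittable* means $M$-splittable for some $M$.

These are Definitions 1, 5.5 and 5.1 of [T1], except that (S3) is not listed there. It is used in the proof of [T1, Lemma 5.7], and the remark at the end of this section shows that it cannot be dropped.

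### Adding errors

For $a>0$ and $b\ge0$, say that a centred variable $Y$ has *type* $(a,b)$ if
$$\Lambda(tY)\le\frac{a^2t^2}{1-b|t|}\qquad\text{whenever }b|t|<1 .$$
By (1), a centred $Y$ with $\mathbb Ee^{|Y|}\le M$ has type $(\sqrt M,1)$. Part (i) of the next lemma comes from the work of Merlevède, Peligrad and Rio [MPR] on Bernstein inequalities.

**Lemma 5.**

(i) A finite sum of arbitrarily dependent variables $Y_i$ of types $(a_i,b_i)$ has type $(a,b)=(\sum a_i,\sum b_i)$.

(ii) A sum of $N$ independent variables of type $(a,b)$ has type $(a\sqrt N,b)$.

*Proof.* Part (ii) is immediate. For (i), the weights $w_i=b_i|t|+(1-b|t|)a_i/a$ sum to $1$. By convexity,
$$\Lambda\Big(t\sum_iY_i\Big)\le\sum_iw_i\Lambda(tY_i/w_i)\le\sum_i\frac{a_i^2t^2}{w_i-b_i|t|}=\frac{a^2t^2}{1-b|t|}.\qquad∎$$

Call two laws on $\mathbb R$ *$(a,b)$-close* if they have a coupling whose difference has type $(a,b)$. Successive couplings can be joined into a Markov chain, so by (i) the parameters add along a chain of laws. Taking independent couplings, (ii) shows that convolving $N$ pairs of $(a,b)$-close laws gives an $(a\sqrt N,b)$-close pair.

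### Cutting a cube

Let $X$ be $M$-splittable on $\mathbb R^d$, and let $g$ be measurable with $|g|\le1$. Write $\mu_P$ for the law of $\int_PgX$. For a cube $Q$ of side $2^n$ and $0\le k\le n$, let $\mu_{Q,k}$ be the convolution of the $\mu_P$ over the cubes $P$ of side $2^k$ that partition $Q$.

**Proposition 6.** The laws $\mu_Q$ and $\mu_{Q,k}$ are $(C2^{(nd-k)/2},\,Cn^d)$-close, where $C$ depends only on $M$.

*Proof.* It suffices to show that, for every cube $P$ of side $2^\ell$ with $\ell\ge1$,
$$\mu_P\text{ and }\mu_{P,\ell-1}\text{ are }\big(C2^{\ell(d-1)/2},\,C\ell^{d-1}\big)\text{-close}. \tag{5}$$
Indeed, $Q$ consists of $2^{(n-\ell)d}$ such cubes, so $\mu_{Q,\ell}$ and $\mu_{Q,\ell-1}$ are then $(C2^{(nd-\ell)/2},C\ell^{d-1})$-close. Summing over $k<\ell\le n$ gives the proposition.

*The case $d=1$.* Split $X$ at the midpoint $s$ of $P$. The variables $\int_Pg(t)X^0_t\,dt$ and $\int_Pg(t)X_t^{\operatorname{sgn}(t-s)}dt$ have the two laws in (5), and their difference has type $(\sqrt M,1)$. This proves the proposition for $d=1$.

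We record a consequence. By Jensen's inequality, integrals over unit intervals have type $(\sqrt M,1)$. So the case $k=0$ and Lemma 5 show that, for every $M$-splittable process $F$ and every interval $J$ of length $2^n$,
$$\int_JF_y\,dy\quad\text{has type}\quad\big(C2^{n/2},\,C(n+1)\big). \tag{6}$$

*The case $d=2$.* Cut a rectangle $I\times J$, with $|J|=2^n$, by a vertical line. By stationarity, after translating $g$, we may assume that the line is $x=0$. The integrals of $gX^{0,0}$ and $gX^{\operatorname{sgn}x,0}$ over $I\times J$ couple $\mu_{I\times J}$ with the convolution of the laws of the two pieces. Their difference is $\int_JF_y\,dy$, where
$$F_y=\int_Ig(x,y)D^0(x,y)\,dx .$$

The process $F$ is $M$-splittable. It is centred, and $\mathbb Ee^{|F_y|}\le M$ by (S2) and (S3). Given $s$, the processes
$$F^j_y=\int_Ig(x,y)D^j(x,y-s)\,dx,\qquad j\in\{-,0,+\},$$
form a split of $F$ by (S1) and (S3). Finally, $\int|F_y^0-F_y^{\operatorname{sgn}(y-s)}|\,dy$ is at most the third integral in (S2).

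So (6) bounds the error of a vertical cut of length $2^n$, and by symmetry that of a horizontal cut. A square of side $2^\ell$ is divided into quarters by one cut of length $2^\ell$ and two of length $2^{\ell-1}$. Adding these three errors gives (5). ∎

### Proof of Theorem 2

We may assume $|f|\le1$. Put $g=f(\cdot/r)$ and $S_r=\int gX$. Constants $C$ now depend only on $M$ and $f$. Enclose the support of $g$ in a cube of side $2^n$, with $r\le2^n\le Cr$.

Fix $L=2^k$. For large $r$, Proposition 6 shows that $S_r$ has the law of $T+R$, where $R$ has type
$$\big(C\sqrt{r^d/L},\ C\log^dr\big)$$
and $T$ is distributed as the sum of independent copies of the integrals $\int_PgX$ over the subcubes $P$ of side $L$.

Jensen's inequality gives $\mathbb E\exp\big(L^{-d}|\int_PgX|\big)\le M$, which is hypothesis (a) of Lemma 3. A variable $Y$ of type $(a,b)$ satisfies $\Lambda(tY)\le2a^2t^2$ for $|t|\le1/(2b)$. So hypothesis (b) holds with $\beta(r)=\log^dr$, once $L\ge C/\varepsilon^2$.

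It remains to find the variance. Put $\sigma_L^2=L^{-d}\operatorname{Var}\int_{[0,L]^d}X$. As $r\to\infty$, the oscillation of $g$ on cubes of side $L$ tends to $0$ uniformly. By stationarity and convergence of Riemann sums,
$$r^{-d}\,\mathbb ET^2\to\sigma_L^2\|f\|_2^2 .$$
Since $\mathbb ER^2\le Cr^d/L$,
$$\limsup_{r\to\infty}\Big|(r^{-d}\,\mathbb ES_r^2)^{1/2}-\sigma_L\|f\|_2\Big|\le CL^{-1/2}.$$
Applied to one $f\not\equiv0$, this shows that $(\sigma_{2^k})$ is a Cauchy sequence. Call its limit $\sigma_X$. The same inequality then gives $r^{-d}\,\mathbb ES_r^2\to\sigma_X^2\|f\|_2^2$ for every $f$, and Lemma 3 completes the proof. ∎

Asymptotic normality and moderate deviations for $S_r$ follow as in Section 1.

### Remark: (S3) cannot be dropped

Take four independent real white noises $W^{\pm,\pm}$ on $\mathbb R$. Define $W^{i,j}$ for all $i,j\in\{-,0,+\}$ by reading, at the point $u$, the index $i=0$ as $\operatorname{sgn}u$ and the index $j=0$ as $-\operatorname{sgn}u$. Put
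$$X^{i,j}(x,y)=W^{i,j}\big([x-y,\ x-y+1]\big).$$
These are copies of one stationary Gaussian field, and (S1) holds.

The noise $W^{0,0}-W^{i,0}-W^{0,j}+W^{i,j}$ vanishes wherever $i=\operatorname{sgn}u$ or $j=-\operatorname{sgn}u$. Hence the third integrand in (S2) vanishes if $xy>0$, and also if $xy<0$ and $|x|+|y|>1$. The first two integrands vanish outside $[-1,1]$. So (S2) holds for some $M$, by Jensen's inequality.

However, the field is constant along diagonals. For $f\ge0$, $f\not\equiv0$, the Gaussian variable $S_r$ has variance of order $r^3$. The limit in Theorem 2 is therefore infinite.
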